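\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{theoremalph}{Theorem}
\newtheorem{corollaryalph}{Corollary}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\renewcommand{\thecorollaryalph}{\Alph{corollaryalph}}

\def\DD{{\mathbb D}} \def\EE{{\mathbb E}} \def\PP{{\mathbb P}}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}} \def\cH{{\mathcal H}}
\def\cU{{\mathcal U}} \def\cV{{\mathcal V}}
\def\Leb{{\rm Leb}} \def\Diff{{\rm Diff}} \def\dd{\,{\rm d}}

\begin{document}

\title[SRB components of zero noise limits]{SRB components of zero noise limits under a dominated splitting: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^2$ diffeomorphism and $\Lambda$ an attractor with a dominated splitting $E\oplus F$. Z.~Mi proved that if a zero noise limit of ergodic stationary measures expands $E$ on average, then some of its ergodic components are Gibbs $cu$-states, and these are SRB measures when $F$ has no positive exponent. We give a short proof that uses no random Pesin theory, no entropy and no limit of conditional measures. By a pigeonhole argument and the limit of a single sequence of disks, we show that the measure cannot be carried by a set having zero volume in every unstable leaf. The Lebesgue decomposition then gives the theorem. The stationary measures need not be ergodic.
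\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

The purpose of this paper is to give a short proof of Mi's criterion \cite{Mi} for finding SRB measures among the ergodic components of a zero noise limit.

Outside uniform hyperbolicity, SRB measures are often built in two stages. One first finds an invariant measure that is absolutely continuous along the unstable manifolds tangent to a given bundle, and then examines the remaining exponents. The measures of the first stage are the Gibbs $u$-states of Pesin and Sinai \cite{PS} when the bundle is uniformly expanded, and the Gibbs $cu$-states of Alves, Bonatti and Viana \cite{ABV} when it only dominates its complement. Small random perturbations supply candidates, because their stationary measures are absolutely continuous. The question is how much of this regularity survives as the noise vanishes.

Throughout, $f$ is a $C^2$ diffeomorphism of a compact Riemannian manifold $M$, and $\Lambda$ is an \emph{attractor}: $\Lambda=\bigcap_{n\ge0}f^n(U)$ for an open set $U$ with $f(\overline U)\subset U$. We assume that $T_\Lambda M=E\oplus F$ is a \emph{dominated splitting}, that is, a continuous $Df$-invariant splitting such that for some $0<\tau<1$,
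\begin{equation}\label{dom}
\|Df|_{F(x)}\|\cdot\|Df^{-1}|_{E(f(x))}\|\le\tau\qquad\text{for all }x\in\Lambda .
\end{equation}
For $x\in\Lambda$ and an invariant probability $\mu$ on $\Lambda$, put
$$
\varphi(x)=\log\|Df^{-1}|_{E(x)}\|^{-1},\qquad \lambda_E(\mu)=\int\varphi\dd\mu .
$$
Zero noise limits are defined in \S\ref{s31}. They include the \emph{randomly ergodic limits} of \cite{Mi}, so the next three statements contain the main results of that paper.

\begin{theoremalph}\label{A}
Let $\mu$ be a zero noise limit supported on $\Lambda$. Suppose that $\lambda_E(\mu)>0$ and that
$\lim_{n\to\infty}\frac1n\log\|Df^n|_{F(x)}\|\le0$ for $\mu$-almost every $x$. Then some ergodic components of $\mu$ are SRB measures.
\end{theoremalph}

\begin{corollaryalph}\label{cA}
If the limit in Theorem \ref{A} is negative $\mu$-almost everywhere, then some ergodic components of $\mu$ are physical measures.
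\end{corollaryalph}

Both follow from a statement about $E$ alone.

\begin{theoremalph}\label{B}
Let $\mu$ be a zero noise limit supported on $\Lambda$ with $\lambda_E(\mu)>0$. Then some ergodic components of $\mu$ are Gibbs $cu$-states associated to $E$. Their total weight is at least $\lambda_E(\mu)/\max_\Lambda\varphi$.
\end{theoremalph}

Cowieson and Young \cite{CY} obtained SRB measures as zero noise limits through the entropy formula. Entropy also underlies the recent deterministic constructions in \cite{BY,CM}. Mi's proof lifts the stationary measures to a two-sided skew product, where random Pesin theory \cite{LY88,LQ} shows that their conditional measures on random unstable manifolds are absolutely continuous. It then finds a Pesin block of uniform measure, builds a foliated chart, bounds the conditional densities, and passes to the limit in the disintegrations. Random Pesin theory is also the basis of the zero noise arguments in \cite{CMY,Mi2}. Closer to our method is the work of Alves, Ara\'ujo and V\'asquez \cite{AAV}. They assume non-uniform expansion along almost every random orbit, and carry the cylinder construction of \cite{ABV} over to the stationary measures and then to their limit.

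These geometric proofs construct an absolutely continuous piece of $\mu$. We only show that $\mu$ is \emph{not singular} along unstable leaves. This is enough, because the singular part of an invariant measure is invariant. It is also much easier: given a compact set $K$ of nearly full measure, we need just \emph{one} unstable disk that meets $K$ in positive volume. We find it as a uniform limit of Lipschitz graphs, each a piece of the image of a flat disk under finitely many maps close to $f$. Thus no random invariant bundle, random unstable manifold or foliated chart appears. The ergodic theory we quote concerns $f$ alone and is the theory needed to state the results; it is listed in \S\ref{s2}.

The individual tools are classical. Iterating disks goes back to \cite{PS}. Lemma \ref{disk} is a version of the estimates at hyperbolic times in \cite{Al,ABV}, proved by the graph transform (compare \cite{AAV,CDP}). The running maximum in \S\ref{s42} comes from the usual proofs of Pliss's lemma and of the maximal ergodic theorem. Discarding the singular part is a familiar way to obtain absolutely continuous invariant measures, and we pass to ergodic components by Hopf's argument, as in \cite[\S6]{LY85} and \cite{CMY}. Positive leaf volume also appears as a criterion for hyperbolic SRB measures in the work of Ben Ovadia \cite{BO}, which we do not use.

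In \S\ref{s2} we describe Gibbs $cu$-states in terms of null sets. In \S\ref{s3} we define the perturbations and choose charts. Non-singularity is proved in \S\ref{s4}, and the singular part is removed in \S\ref{s5}. The main results are deduced in \S\ref{s6}.

\section{SRB measures, Gibbs $cu$-states and null sets}\label{s2}

Let $\ell=\dim E$, let $d$ be the distance on $M$, and let $\cH^\ell$ be the $\ell$-dimensional Hausdorff measure. On an injectively immersed $C^1$ submanifold of dimension $\ell$, it has the same null sets as the induced volume.

We use the theorems of Birkhoff and Oseledets, the ergodic decomposition (see \cite{Ma}), and the unstable manifold theorem (\cite[\S\S5--6]{Ru}; see also \cite{BP}) in the following form. There is an invariant Borel set $\Gamma\subset\Lambda$, of full measure for every invariant probability on $\Lambda$, with these two properties.
\begin{itemize}
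\item[\bf(P1)] For $x\in\Gamma$, the averages $\frac1n\sum_{j=0}^{n-1}\delta_{f^{-j}x}$ converge to an ergodic measure $\mu_x$, and $x$ is Lyapunov regular with the same exponents as $\mu_x$. For any invariant probability on $\Lambda$, the $\mu_x$ are its conditional measures on the level sets of $x\mapsto\mu_x$, that is, its ergodic components.
\end{itemize}
Write $\chi_E(x)$ for the smallest exponent along $E$ and $\chi_F(x)$ for the largest along $F$. Put $\Gamma^+=\{x\in\Gamma:\chi_E(x)>0\}$.
\begin{itemize}
\item[\bf(P2)] For $x\in\Gamma^+$, the set
$$
W(x)=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log d(f^{-n}x,f^{-n}y)<-\max\{0,\chi_F(x)\}\Big\}
$$
is an injectively immersed $C^1$ copy of $\RR^\ell$, tangent to $E(x)$ at $x$. It contains a compact embedded disk $W_{\rm loc}(x)$ around $x$ that depends measurably on $x$.
\end{itemize}
We call $W(x)$ a \emph{leaf}. It is the Pesin unstable manifold associated to $E$: no exponent lies between $\chi_F(x)$ and $\chi_E(x)$, so one gets the same set by asking that the upper limit be at most $-\chi_E(x)$. Clearly $f(W(x))=W(f(x))$. Backward asymptotic points have the same backward averages, so
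\begin{equation}\label{hopf}
y\in W(x)\cap\Gamma\quad\Longrightarrow\quad \mu_y=\mu_x,\quad y\in\Gamma^+,\quad W(y)=W(x).
\end{equation}

Let $\eta$ be a probability on $\Gamma^+$ and $\xi$ a measurable partition, with Rokhlin's conditional measures $\eta_{\xi(x)}$. One says that $\xi$ is \emph{subordinate} to the leaves if, for almost every $x$, the atom $\xi(x)$ lies in $W(x)$ and is a neighborhood of $x$ there.

\begin{Definition}
An invariant probability $\eta$ on $\Lambda$ is a \emph{Gibbs $cu$-state} associated to $E$ if $\eta(\Gamma^+)=1$ and, for every subordinate partition $\xi$, one has $\eta_{\xi(x)}\ll\cH^\ell$ for almost every $x$.
\end{Definition}

An \emph{SRB measure} is an invariant probability that has a positive exponent almost everywhere and has absolutely continuous conditional measures, in the same sense, along the full unstable manifolds
$W^u(x)=\{y:\limsup\frac1n\log d(f^{-n}x,f^{-n}y)<0\}$.
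If $x\in\Gamma^+$ and $\chi_F(x)\le0$, then $W^u(x)=W(x)$. So a Gibbs $cu$-state with $\chi_F\le0$ almost everywhere is an SRB measure.

\begin{Definition}
A Borel set $Z\subset M$ is \emph{$u$-null} if $\cH^\ell(Z\cap W)=0$ for every leaf $W$.
\end{Definition}

The class of $u$-null sets is closed under countable unions and under $f^{\pm1}$. By \eqref{hopf}, it contains $\Gamma\setminus\Gamma^+$.

We need only the following property of a measurable partition $\xi$.
\begin{itemize}
\item[$(*)$] There is a set $X\subset\Gamma^+$ of full measure such that $\xi(x)\subset W(x)$ for $x\in X$, and $X\cap W$ meets only countably many atoms for each leaf $W$.
\end{itemize}
Subordinate partitions satisfy $(*)$, since a family of disjoint open subsets of a leaf is countable. A partition with $(*)$ always exists. To see this, fix a countable base of open sets of $M$. Let $O(x)$ be the first member that contains $x$ and misses the boundary of $W_{\rm loc}(x)$, and let $C(x)$ be the component of $x$ in $W_{\rm loc}(x)\cap O(x)$. Then $C(x)$ is a component of $W(x)\cap O(x)$ in the leaf topology, so only countably many such sets occur in one leaf. The level sets of the measurable map $x\mapsto\overline{C(x)}$, whose values are compact subsets of leaves, form the required partition.

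\begin{Lemma}\label{leb}
Let $\eta$ be a probability on $\Gamma^+$ and let $\xi$ satisfy $(*)$. There is a $u$-null set $Y$ such that $\eta_{\xi(x)}|_{M\setminus Y}\ll\cH^\ell$ for almost every $x$.

In particular, an invariant probability on $\Lambda$ that vanishes on all $u$-null sets is a Gibbs $cu$-state.
\end{Lemma}

\begin{proof}
For a finite Borel measure $m$ on $M$, let
$$
Y(m)=\Big\{x:\ \sup_{j\ge0}\,2^{j\ell}\,m(B(x,2^{-j}))=\infty\Big\}.
$$
The density theorem for Hausdorff measures \cite[Theorem 6.9]{Mat} gives $\cH^\ell(Y(m))=0$ and $m|_{M\setminus Y(m)}\ll\cH^\ell$. Shrink $X$ to a Borel set of full measure on which $x\mapsto\eta_{\xi(x)}$ is Borel, and put
$Y=\{x\in X:x\in Y(\eta_{\xi(x)})\}$.
This Borel set meets each atom in an $\cH^\ell$-null set, so it is $u$-null by $(*)$. For almost every $x$, the measure $\eta_{\xi(x)}$ is carried by $X\cap\xi(x)$, where $Y$ coincides with $Y(\eta_{\xi(x)})$. This proves the first assertion.

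If an invariant probability vanishes on all $u$-null sets, it is carried by $\Gamma^+$. For any subordinate partition, almost all its conditional measures vanish on the corresponding set $Y$, so they are absolutely continuous.
\end{proof}

\section{Random perturbations}\label{s3}

\subsection{Zero noise limits}\label{s31}

\begin{Definition}\label{znl}
A probability $\mu$ on $M$ is a \emph{zero noise limit} if it is the weak$^*$ limit of probabilities $\mu_n\ll\Leb$, and there are Borel probabilities $\nu_n$ on $\Diff^2(M)$ such that
\begin{itemize}
\item every neighborhood of $f$ has full $\nu_n$-measure for all large $n$;
\item $\mu_n$ is stationary for $\nu_n$, that is, $\mu_n=\int g_*\mu_n\dd\nu_n(g)$.
\end{itemize}
\end{Definition}

Passing to the limit in the last equation shows that $\mu$ is $f$-invariant.

In \cite{Mi}, a regular random perturbation consists of a continuous family $\omega\mapsto f_\omega\in\Diff^2(M)$ and laws for $\omega$ whose supports shrink to a parameter of $f$. The law of $f_\omega(x)$ is required to be absolutely continuous for each $x$. A randomly ergodic limit is a limit of ergodic stationary measures $\mu_n$ as the noise tends to zero. If $\nu_n$ is the corresponding law of $f_\omega$ and $\Leb(A)=0$, then
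$\mu_n(A)=\int\nu_n\{g:g(x)\in A\}\dd\mu_n(x)=0$.
Hence randomly ergodic limits satisfy Definition \ref{znl}.

\subsection{Domination under small perturbations}\label{s32}

Extend $\varphi$ to a continuous function on $M$. Give $\RR^\ell\times\RR^{\dim F}$ the norm $|(u,v)|=\max\{|u|,|v|\}$, with Euclidean norms on the factors, and let $\pi(u,v)=u$. For $p\in\Lambda$, let $\psi_p=\exp_p\circ\,\iota_p$, where the linear map $\iota_p$ sends the two factors isometrically onto $E(p)$ and $F(p)$. The $\psi_p$ are charts on a ball of fixed radius, with uniform $C^2$ bounds on $\psi_p^{\pm1}$.

Given $r>0$ and a neighborhood $\cU$ of $f$ in $\Diff^2(M)$, put $O_p=\psi_p(\{|z|<r\})$. A \emph{transition} is a map
$$
G=\psi_q^{-1}\circ g\circ\psi_p,\qquad\text{where } p,q\in\Lambda,\quad g\in\cU,\quad g(O_p)\cap O_q\ne\emptyset .
$$
For a linear map $L:\RR^\ell\to\RR^{\dim F}$, we describe the action of $DG(z)$ on the graph of $L$ by the linear maps $T=T(z,L)$ and $\widehat L=\widehat L(z,L)$ such that
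$$
DG(z)(w,Lw)=(Tw,\widehat LTw)\qquad\text{for all }w\in\RR^\ell .
$$

\begin{Lemma}\label{charts}
Given $c>0$, there are $r$, $\cU$ and $C>0$ such that every transition is defined on $\{|z|\le3r\}$ and satisfies the following for $|z|\le3r$ and $\|L\|\le1$.
\begin{itemize}
\item[(a)] There is an invertible matrix $A_E$ such that
$$
\|A_E^{-1}\|^{-1}-\sup_{z,L}\|T(z,L)-A_E\|\ge e^{\varphi(x)-c}\qquad\text{for all }x\in O_q .
$$
\item[(b)] $\|\widehat L\|\le1$, and $\widehat L$ is $\sqrt\tau$-Lipschitz in $L$ and $C$-Lipschitz in $z$.
\item[(c)] $\log|\det T|$ is $C$-Lipschitz in $L$ and in $z$.
\end{itemize}
\end{Lemma}

\begin{proof}
As $r$ and $\cU$ shrink, $d(f(p),q)\to0$ uniformly. By continuity of the splitting, $DG$ becomes uniformly close on $\{|z|\le3r\}$ to a constant matrix ${\rm diag}(A_E,A_F)$, whose blocks represent $Df|_{E(p)}$ and $Df|_{F(p)}$ in orthonormal bases. For this matrix we have
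$$
T=A_E,\qquad \widehat L=A_FLA_E^{-1},\qquad \|A_E^{-1}\|^{-1}=e^{\varphi(f(p))},\qquad \|A_F\|\,\|A_E^{-1}\|\le\tau .
$$
These block matrices lie in a compact set, near which $T$, $\widehat L$ and $\log|\det T|$ are smooth functions of the matrix and of $L$. This gives (a), the bound on $\|\widehat L\|$, and the Lipschitz bounds in $L$. The bounds in $z$ hold because the transitions are uniformly bounded in $C^2$.
\end{proof}

\section{Non-singularity along unstable leaves}\label{s4}

This section proves the main step. We write $\varphi^+=\max\{\varphi,0\}$.

\begin{theoremalph}\label{C}
Let $\mu$ be a zero noise limit supported on $\Lambda$. For every $u$-null set $Z$,
$$
\lambda_E(\mu)\le\int_{M\setminus Z}\varphi^+\dd\mu .
$$
\end{theoremalph}

We argue by contradiction. If the inequality fails, inner regularity gives a compact set $K\subset Z\cap\Gamma$ and a constant $0<c<-\log\tau$ such that
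\begin{equation}\label{gap}
\int\varphi\dd\mu-\int_{M\setminus K}\varphi^+\dd\mu>3c .
\end{equation}
In \S\ref{s41} we attach a disk of fixed size to each expanding piece of a perturbed orbit. In \S\ref{s42} we use \eqref{gap} to find such disks with a definite part of their volume arbitrarily close to $K$. In \S\ref{s43} we take a limit and obtain a leaf that meets $K$ in positive volume.

\smallskip
\noindent\textbf{Setting.} Fix $r$, $\cU$ and $C$ from Lemma \ref{charts} for this $c$. Choose a finite set $P\subset\Lambda$ with $\Lambda\subset\bigcup_{p\in P}O_p$. Replacing $U$ by a forward iterate, and then shrinking $\cU$, we may assume that
$$
U\subset\bigcup_{p\in P}O_p,\qquad g(U)\subset U\quad\text{for all }g\in\cU .
$$
Let $\DD$ be the open ball $B(0,r)\subset\RR^\ell$. The Lebesgue measure of a set $A\subset\RR^\ell$ is written $|A|$.

\subsection{Disks at hyperbolic times}\label{s41}

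Let $x_0\in U$, let $g_1,\dots,g_k\in\cU$, and put $x_j=g_j(x_{j-1})$. We call this a \emph{hyperbolic orbit} of length $k$ if
\begin{equation}\label{hyp}
\sum_{i=j+1}^k\varphi(x_i)\ge2c(k-j)\qquad\text{for }0\le j\le k .
\end{equation}
For such an orbit, choose any $p_j\in P$ with $x_j\in O_{p_j}$, write $x_j=\psi_{p_j}(u_j,v_j)$, and set
$$
r_j=2r\exp\Big(-\sum_{i=j+1}^k(\varphi(x_i)-c)\Big)\le2re^{-c(k-j)} .
$$

\begin{Lemma}\label{disk}
There is a constant $C_1$ with the following property. For every hyperbolic orbit there are an open set $\Delta$ with $u_0\in\Delta\subset B(u_0,r_0)$, a diffeomorphism $h:\Delta\to\DD$, and a $1$-Lipschitz map $\gamma:\DD\to\RR^{\dim F}$ bounded by $3r$, such that the map $\sigma(t)=\psi_{p_k}(t,\gamma(t))$ satisfies:
\begin{itemize}
\item[(i)] $g_k\circ\dots\circ g_1\circ\psi_{p_0}(w,v_0)=\sigma(h(w))$ for $w\in\Delta$;
\item[(ii)] $(g_k\circ\dots\circ g_{j+1})^{-1}(\sigma(\DD))\subset B(x_j,C_1r_j)$ for $0\le j\le k$;
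\item[(iii)] $|\det Dh(w)|\le C_1|\det Dh(w')|$ for $w,w'\in\Delta$.
\end{itemize}
\end{Lemma}

We call $\sigma$ a \emph{final disk} of the orbit.

\begin{proof}
We construct $C^1$ maps $\gamma_j$ on the balls $B_j=B(u_j,r_j)$, with $\gamma_j(u_j)=v_j$ and $\|D\gamma_j\|\le1$. Their graphs lie in $\{|z|\le3r\}$, because $r_j\le2r$. Start with $\gamma_0\equiv v_0$. Given $\gamma_{j-1}$, put
$$
G_j=\psi_{p_j}^{-1}\circ g_j\circ\psi_{p_{j-1}},\qquad h_j(w)=\pi G_j(w,\gamma_{j-1}(w))\quad\text{for }w\in B_{j-1}.
$$
Then $Dh_j(w)=T(z,D\gamma_{j-1}(w))$, where $z=(w,\gamma_{j-1}(w))$. By (a) and the Lipschitz inverse function theorem, $h_j$ is a diffeomorphism onto its image, and this image contains the ball about $u_j$ of radius $e^{\varphi(x_j)-c}r_{j-1}=r_j$. So $G_j({\rm graph}\,\gamma_{j-1})$ contains the graph of a $C^1$ map $\gamma_j$ on $B_j$. Its derivative at $h_j(w)$ is $\widehat L(z,D\gamma_{j-1}(w))$, which has norm at most $1$ by (b).

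We have $u_k\in\DD\subset B_k$, since $|u_k|<r$ and $r_k=2r$. Take $\gamma=\gamma_k|_\DD$, $h=h_k\circ\dots\circ h_1$ and $\Delta=h_1^{-1}\circ\dots\circ h_k^{-1}(\DD)$. Then (i) holds by construction, and (ii) holds because the charts are uniformly Lipschitz.

For (iii), let $w_j,w_j'\in B_j$ be the successive images of $w,w'$, and put $s_j=\|D\gamma_j(w_j)-D\gamma_j(w_j')\|$. Then $s_0=0$, and (b) gives $s_j\le\sqrt\tau\,s_{j-1}+2Cr_{j-1}$. By (c),
$$
\log\frac{|\det Dh(w)|}{|\det Dh(w')|}\le C\sum_{j<k}(s_j+2r_j)\le C\Big(\frac{2C}{1-\sqrt\tau}+2\Big)\sum_{j<k}r_j ,
$$
and the last sum is at most $2r/(1-e^{-c})$.
\end{proof}

\subsection{Selection of one disk}\label{s42}

\begin{Proposition}\label{select}
There is $\beta>0$ with the following property. For every open set $V\supset K$ and every open neighborhood $\cV\subset\cU$ of $f$, there are arbitrarily long hyperbolic orbits, with all their maps in $\cV$, that have a final disk $\sigma$ with $|\sigma^{-1}(V)|\ge\beta$.
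\end{Proposition}

\begin{proof}
Put $b=\max_M\varphi$, which is positive by \eqref{gap}, and $\theta=c/(3b)$.

\smallskip
\emph{Step 1: hyperbolic orbits often end in $V$.}
Take $n$ with $\nu_n(\cV)=1$. Choose $x_0$ with law $\mu_n$ and $g_1,g_2,\dots\in\cV$ with law $\nu_n$, all independently. By stationarity, each $x_j=g_j(x_{j-1})$ has law $\mu_n$. Put
$$
S_k=\sum_{j=1}^k(\varphi(x_j)-2c),\qquad R_k=\max_{0\le j\le k}S_j .
$$
Condition \eqref{hyp} says that $S_k=R_k$. Let $\cA_k$ be the event $\{x_0\in U,\ S_k=R_k,\ x_k\in V\}$. The increment $R_k-R_{k-1}$ is at most $\varphi^+(x_k)$, and it vanishes unless $S_k=R_k$. Hence
$$
R_k-R_{k-1}\le b\,\mathbf 1_{\cA_k}+b\,\mathbf 1_{M\setminus U}(x_0)+(\varphi^+\mathbf 1_{M\setminus V})(x_k).
$$
Average over $1\le k\le N$, take expectations, and let $N\to\infty$. Since $S_N\le R_N$ and $R_0=0$, we get
$$
\int\varphi\dd\mu_n-2c\le b\limsup_{k\to\infty}\PP(\cA_k)+b\,\mu_n(M\setminus U)+\int_{M\setminus V}\varphi^+\dd\mu_n .
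$$
As $n\to\infty$, we have $\mu_n(M\setminus U)\to0$. The upper limit of the last integral is at most $\int_{M\setminus K}\varphi^+\dd\mu$, because $\varphi^+\mathbf 1_{M\setminus V}$ is upper semicontinuous. By \eqref{gap}, we can therefore fix $n$ so that $\limsup_k\PP(\cA_k)\ge c/b$. In particular, $\PP(\cA_k)>2\theta$ for infinitely many $k$.

\smallskip
\emph{Step 2: one flat disk and one sequence of maps.}
Since $\mu_n\ll\Leb$, we can approximate its density in the charts by step functions. Thus $\mu_n|_U$ is within $\theta$, in total variation norm, of a finite sum $\sum t_im_i$ with $t_i\ge0$ and $\sum t_i\le1$. Here each $m_i$ is the image, under some $\psi_p$ with $p\in P$, of normalized Lebesgue measure on a cube $I_i\times J_i\subset\{|z|<r\}$.

These cubes do not depend on $k$. Take any $k$ with $\PP(\cA_k)>2\theta$ that is so large that, for each $i$, the $2re^{-ck}$-neighborhood of $I_i$ has volume at most $2|I_i|$. For some $i$ we have $(m_i\times\nu_n^k)(\cA_k)>\theta$. Write $I=I_i$, and let $\psi_p$ be the chart of this cube. By Fubini's theorem, we can fix $v\in J_i$ and $g_1,\dots,g_k\in\cV$ so that the set
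$$
A=\{u\in I:\ (\psi_p(u,v),g_1,\dots,g_k)\in\cA_k\}
$$
satisfies $|A|>\theta|I|$.

\smallskip
\emph{Step 3: one final disk.}
For each $u\in A$, apply Lemma \ref{disk} to the orbit of $\psi_p(u,v)$, with $p_0=p$. The resulting open sets $\Delta$ cover $A$ and lie in the $2re^{-ck}$-neighborhood of $I$.

Two of them, $\Delta$ and $\Delta'$, with the same final chart $\psi_q$ are equal or disjoint. Indeed, by (i), the diffeomorphisms $h$ and $h'$ are restrictions of the same map $w\mapsto\pi\psi_q^{-1}g_k\cdots g_1\psi_p(w,v)$. So the open set $h(\Delta\cap\Delta')$ equals $\{t\in\DD:h^{-1}(t)=h'^{-1}(t)\}$, which is closed in $\DD$. It is therefore empty or all of $\DD$.

Thus the distinct sets $\Delta$ form a countable family of multiplicity at most $\#P$, and
$$
\sum_\Delta|A\cap\Delta|\ge|A|>\theta|I|\ge\frac{\theta}{2\,\#P}\sum_\Delta|\Delta| .
$$
So one of them satisfies $|A\cap\Delta|\ge\theta|\Delta|/(2\,\#P)$. For its final disk, (i) gives $h(A\cap\Delta)\subset\sigma^{-1}(V)$. By (iii), the set $h(A\cap\Delta)$ has volume at least $\beta=\theta|\DD|/(2C_1\#P)$.
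\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{s43}

Apply Proposition \ref{select} to the $1/i$-neighborhoods $V_i$ of $K$ and to neighborhoods $\cV_i$ shrinking to $f$, taking orbits of length at least $i$. This gives final disks $\sigma_i$. After passing to a subsequence, they all use the same chart $\psi_q$, and the endpoints of the orbits converge to a point $x$. By the Arzel\`a--Ascoli theorem, we may also assume that $\sigma_i$ converges uniformly to a map $\sigma(t)=\psi_q(t,\gamma(t))$. Put $D=\sigma(\DD)$.

The points of $\DD$ that belong to infinitely many of the sets $\sigma_i^{-1}(V_i)$ form a set of volume at least $\beta$. Since $K$ is closed, $\sigma$ maps them into $K$. So the Lipschitz map $\pi\circ\psi_q^{-1}$ sends $D\cap K$ onto a set of positive volume, and
\begin{equation}\label{pos}
\cH^\ell(D\cap K)>0 .
\end{equation}

It remains to show that $D$ lies in a leaf. Put $\Sigma_m=\sum_{j=0}^{m-1}\varphi(f^{-j}x)$. For fixed $m$, pass to the limit in \eqref{hyp} and in (ii) with $j=k-m$. This gives $\Sigma_m\ge2cm$ and
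\begin{equation}\label{back}
d(f^{-m}z,f^{-m}x)\le2rC_1e^{cm-\Sigma_m}\le2rC_1e^{-cm}\qquad\text{for all }z\in D .
\end{equation}
Choose $y\in D\cap K\subset\Gamma$, and let $a=\int\varphi\dd\mu_y$. By \eqref{back} and (P1), $\Sigma_m/m\to a$. Hence $a\ge2c$. Submultiplicativity of norms, \eqref{dom} and the choice of $c$ give
$$
\chi_E(y)\ge a>0,\qquad \chi_F(y)\le\int\log\|Df|_F\|\dd\mu_y\le a+\log\tau<a-c .
$$
So $y\in\Gamma^+$. By \eqref{back} again, every $z\in D$ satisfies
$$
\limsup_{m\to\infty}\frac1m\log d(f^{-m}y,f^{-m}z)\le-(a-c)<-\max\{0,\chi_F(y)\}.
$$
Thus $D\subset W(y)$. Since $K\subset Z$ and $Z$ is $u$-null, this contradicts \eqref{pos}. \qed

\section{Gibbs $cu$-states among the ergodic components}\label{s5}

The next statement does not involve the perturbations.

\begin{Proposition}\label{comp}
For every invariant probability $\mu$ on $\Lambda$ there is a $u$-null set $Z$ with the following property. For $\mu$-almost every $x\notin Z$, the component $\mu_x$ vanishes on all $u$-null sets, and hence is a Gibbs $cu$-state.
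\end{Proposition}

\begin{proof}
If $\mu(\Gamma^+)=0$, take $Z=\Gamma\setminus\Gamma^+$. Otherwise, let $\eta$ be the normalized restriction of $\mu$ to $\Gamma^+$. Choose a partition $\xi$ satisfying $(*)$, let $Y$ be given by Lemma \ref{leb}, and put
$$
Z=(\Gamma\setminus\Gamma^+)\cup\bigcup_{j\in\ZZ}f^j(Y).
$$
This set is $u$-null and invariant. By \eqref{hopf}, $\xi$ refines the partition into level sets of $x\mapsto\mu_x$, modulo null sets. Transitivity of conditional measures gives
$$
\mu_x=\int\eta_{\xi(y)}\dd\mu_x(y)\qquad\text{for $\eta$-almost every }x .
$$
Since $Z$ is invariant, $\mu_x(Z)=0$ for almost every $x\notin Z$. So for almost every $x\notin Z$ and $\mu_x$-almost every $y$, the measure $\eta_{\xi(y)}$ is carried by $W(y)\setminus Y$. By Lemma \ref{leb} it is absolutely continuous on that leaf, so it vanishes on every $u$-null set. The displayed formula shows that $\mu_x$ does too.
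\end{proof}

\section{Proof of the main results}\label{s6}

Let $\mu$ be a zero noise limit supported on $\Lambda$, and let $Z$ be given by Proposition \ref{comp}.

\subsection{Proof of Theorem \ref{B}}
By Theorem \ref{C},
$$
0<\lambda_E(\mu)\le\mu(\Lambda\setminus Z)\max_\Lambda\varphi .
$$
By Proposition \ref{comp}, $\mu_x$ is a Gibbs $cu$-state for almost every $x\in\Lambda\setminus Z$. \qed

\subsection{Proof of Theorem \ref{A}}
The hypothesis on $F$ says that $\chi_F(x)\le0$ for almost every $x$. So almost all the Gibbs $cu$-states $\mu_x$ just found have no positive exponent along $F$. As noted in \S\ref{s2}, they are SRB measures. \qed

\subsection{Proof of Corollary \ref{cA}}
Now almost all these components are ergodic SRB measures without zero exponents. For a $C^2$ diffeomorphism, the generic points of such a measure form a set of positive volume \cite{PuS}. That is, the measure is physical. \qed

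\subsection{A further result}
Applying Theorem \ref{C} to the iterates of $f$ replaces $\varphi$ by the smallest Lyapunov exponent along $E$. The second assertion below may be compared with the results of \cite{CMY,Mi2}, where the exponents are bounded away from zero.

\begin{corollaryalph}
The existence statements of Theorems \ref{A} and \ref{B} remain true if the hypothesis $\lambda_E(\mu)>0$ is weakened to $\int\chi_E\dd\mu>0$. If $\chi_E>0$ holds $\mu$-almost everywhere, then $\mu$ itself is a Gibbs $cu$-state.
\end{corollaryalph}

\begin{proof}
For each $N\ge1$, $\mu$ is a zero noise limit for $f^N$: keep $\mu_n$, and replace $\nu_n$ by the law of $g_N\circ\dots\circ g_1$. The maps $f$ and $f^N$ have the same leaves through points that are regular for both. So $Z$ is $u$-null for $f^N$ after a $\mu$-null set is removed. With $\varphi_N=\frac1N\log\|Df^{-N}|_E\|^{-1}$, Theorem \ref{C} gives $\int\varphi_N\dd\mu\le\int_{M\setminus Z}\varphi_N^+\dd\mu$.

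The $\varphi_N$ are uniformly bounded and converge almost everywhere to $\chi_E$, which is positive almost everywhere outside $Z$. Letting $N\to\infty$, we obtain
$$
\int_Z\chi_E\dd\mu\le0 .
$$
If $\int\chi_E\dd\mu>0$, this forces $\mu(Z)<1$, and we conclude as above. If $\chi_E>0$ almost everywhere, it forces $\mu(Z)=0$. Then $\mu$ vanishes on all $u$-null sets by Proposition \ref{comp}, and Lemma \ref{leb} applies.
\end{proof}

\end{document}
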